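\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{question}{Question}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\title{A short proof of the Hartogs criterion\\ for complements of nef divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a nef effective divisor with connected support on a compact K\"ahler manifold of dimension at least two, and let $X$ be the complement of the support. We give a short proof that Hartogs extension fails on $X$ exactly when the Iitaka dimension and the numerical dimension of $D$ both equal one. For projective manifolds this is a theorem of Feklistov, who conjectured the K\"ahler case. The proof rests on the finite dimensionality of $H^{1}(\cO)$ and on the positivity of the degree of an effective divisor.
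\end{abstract}

\section{Introduction}

This paper concerns the extension of holomorphic functions on $X=X'\setminus Z$, where $Z$ is a connected hypersurface, possibly singular and reducible, in a compact complex manifold $X'$. The problem is tied to the function theory of neighborhoods of $Z$ \cite{Ueda,CLPT} and to the existence of proper maps onto Riemann surfaces \cite{NR}. All manifolds below are connected, and $Z$ is nonempty.

\begin{definition}
We call a noncompact complex manifold $X$ \textbf{Hartogs} if, whenever $K\subset X$ is compact and $X\setminus K$ is connected, every holomorphic function on $X\setminus K$ extends holomorphically to $X$. (The extension is then unique.)
\end{definition}

The following problem is posed in \cite{Fek25}.

\begin{question}
If $Z$ is the support of an effective divisor $D$, how can one tell from $D$ whether $X$ is Hartogs?
\end{question}

Suppose that $X'$ is K\"ahler. The divisor $D$ is \textbf{nef} if $c_{1}(D)$ is a limit of K\"ahler classes; on a projective manifold this is the usual notion. Its \textbf{numerical dimension} $\nu(D)$ is then the largest $k$ with $c_{1}(D)^{k}\neq0$ in real cohomology. The \textbf{Iitaka dimension} $\kappa(D)$ is the exponent of growth of $h^{0}(X',\cO(mD))$ as $m\to\infty$. A nef divisor with $\kappa(D)=\nu(D)$ is called \textbf{abundant}.

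Ohsawa \cite[Theorem 0.2]{Ohsawa} showed that $X$ is Hartogs when $\cO(D)$ has a metric whose curvature along $Z$ is semipositive and not identically zero. Feklistov obtained the same conclusion for nef $D$ with $\nu(D)\geq2$ \cite{Fek24}, and then settled the Question for all nef divisors on projective manifolds \cite{Fek25}. Using pluripotential theory, Koike \cite[Theorem 1.4]{Koike} settled it on compact K\"ahler manifolds when $\cO(D)$ has a smooth semipositive metric. This hypothesis is strictly stronger than nefness \cite[Example 1.7]{DPS}.

Our purpose is to give a short proof of the following statement.

\begin{maintheorem}
Let $X'$ be a projective manifold, or more generally a compact K\"ahler manifold, of dimension $n\geq2$. Let $D$ be a nef effective divisor on $X'$ whose support $Z$ is connected. Then $X=X'\setminus Z$ fails to be Hartogs exactly when $\kappa(D)=\nu(D)=1$, that is, when $D$ is abundant of Iitaka dimension one.
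\end{maintheorem}

The projective case is the main theorem of \cite{Fek25}. The existence of an analytic proof covering K\"ahler manifolds is conjectured in \cite[Section 5]{Fek25}.

The only earlier proof of the full projective statement that we know is the original one, which has four cases. For $\kappa(D)=\nu(D)=1$ it uses a semiampleness criterion, and for $\nu(D)\geq2$ a vanishing theorem of Kawamata--Viehweg type. For $\kappa(D)=0$, $\nu(D)=1$ it passes to a log resolution. It then studies infinitesimal neighborhoods of $D$ if $\cO_{Z}(D)$ is not torsion, and invokes a fibration theorem from Ueda theory if it is torsion.

We need neither these tools nor this division into cases. If $X$ is not Hartogs, there is a nonconstant holomorphic function $f$ near $Z$ that vanishes on $Z$. Nefness forces $\divi(f)$ to be a multiple of $D$. Some polynomial in $1/f$ is then the polar part of a global meromorphic function, and so $D$ is proportional to a fibre of a map $X'\to\PP^{1}$.

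The individual devices have precedents. The existence of $f$ is one half of \cite[Corollary 2.1]{Fek24}, proved there by an argument credited to Andreotti and Hill \cite{AH}; we include a shortened form of that argument. Lemma~\ref{lem:div} adapts a familiar proof of Zariski's lemma on fibres (for which see \cite[Lemma III.8.2]{BHPV}), and related computations occur in \cite[Section 2.3]{Fek25}. Taking a polynomial in $1/f$ is the textbook way to produce meromorphic functions on a compact Riemann surface \cite[Theorem 14.12]{Forster}. Our contribution is to apply the last two devices directly to $f$, and to observe that Lemma~\ref{lem:div} also gives the opposite implication.

The two fibration criteria of \cite{Fek25} follow too, now for K\"ahler manifolds. The first of them contains Koike's theorem. By a \textbf{fibration} we mean a holomorphic surjection with connected fibres.

\begin{corollary}\label{cor:1}
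In the setting of the Main Theorem, $X$ fails to be Hartogs exactly when $mD=\pi^{*}(kp)$ for some fibration $\pi\colon X'\to C'$ onto a smooth projective curve, some $p\in C'$ and some positive integers $m,k$.
\end{corollary}

\begin{corollary}\label{cor:2}
In the same setting, $X$ fails to be Hartogs exactly when it has a proper fibration onto an affine curve.
\end{corollary}

Sections~\ref{sec:prelim} and~\ref{sec:proof} contain the complete proofs. Section~\ref{sec:ex} gives two examples, and Section~\ref{sec:notnef} records what the argument yields without nefness.

\section{Preliminaries}\label{sec:prelim}

We prove two lemmas, each of which will be used twice. The notation is that of the Main Theorem, and $\cO(U)$ denotes the ring of holomorphic functions on an open set $U\subset X'$.

\subsection{Splitting functions near $Z$}

We use the Cartan--Serre theorem \cite{CS} in the following form: $H^{1}(X',\cO)$ is finite dimensional for every compact complex manifold $X'$.

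\begin{lemma}\label{lem:split}
Let $U\supset Z$ be open and let $h\in\cO(U\setminus Z)$. There is a nonconstant polynomial $P$ such that each of $P(h)$ and $hP(h)$ is, on $U\setminus Z$, the sum of a function in $\cO(X)$ and a function in $\cO(U)$.
\end{lemma}

\begin{proof}
The cover $X'=X\cup U$ gives the exact Mayer--Vietoris sequence
\[
\cO(X)\oplus\cO(U)\longrightarrow\cO(U\setminus Z)\xrightarrow{\ \delta\ }H^{1}(X',\cO).
\]
The linear map $P\mapsto\bigl(\delta(P(h)),\,\delta(hP(h))\bigr)$ sends $\CC[T]$ to a finite dimensional space. Its kernel therefore contains a nonconstant polynomial.
\end{proof}

\subsection{Principal divisors near $Z$}

Write $D=\sum\alpha_{i}Z_{i}$, where the $Z_{i}$ are the irreducible components of $Z$ and $\alpha_{i}>0$. Fix a K\"ahler form $\omega$. For a divisor $E$ on a neighborhood of $Z$, put
\[
\deg_{i}E:=\int_{Z_{i}}c_{1}(\cO(E))\wedge\omega^{n-2},
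\]
and extend this linearly to real combinations of divisors. If $X'$ is projective and $\omega$ is the Fubini--Study form, this is the ordinary degree of $\cO(E)$ on the projective variety $Z_{i}$. We need three standard properties (see \cite[\S\S14, 16]{Chirka} for integration over analytic sets).
\begin{enumerate}
\item[(i)] If $E$ is principal, then $\deg_{i}E=0$.
\item[(ii)] If $E$ is effective and $\Supp E$ meets $Z_{i}$ without containing it, then $\deg_{i}E>0$. Indeed, by the Poincar\'e--Lelong formula, $\deg_{i}E$ is the integral of $\omega^{n-2}$ over the nonzero effective cycle that $E$ cuts out on $Z_{i}$.
\item[(iii)] Since $D$ is nef, $\deg_{i}D\geq0$ for all $i$. If $\nu(D)=1$, all these numbers vanish, because $\sum\alpha_{i}\deg_{i}D=\int_{X'}c_{1}(D)^{2}\wedge\omega^{n-2}=0$.
\end{enumerate}

\begin{lemma}\label{lem:div}
Let $\varphi\not\equiv0$ be a meromorphic function on a connected open set $U\supset Z$, holomorphic on $U\setminus Z$. Assume that either \textup{(a)} $\varphi$ is holomorphic on $U$, or \textup{(b)} $\nu(D)=1$. Then $\divi(\varphi)=cD$ on some neighborhood of $Z$, with $c\in\mathbb{Q}$.
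\end{lemma}

\begin{proof}
Put $c:=\min_{i}(\ord_{Z_{i}}\varphi)/\alpha_{i}$ and $E:=\divi(\varphi)-cD$. Then $E$ is effective, and some component of $Z$ is not contained in $\Supp E$. Suppose that $\Supp E$ meets $Z$. As $Z$ is connected, some $Z_{i}$ meets $\Supp E$ without being contained in it. By (ii) and (i),
\[
0<\deg_{i}E=-c\deg_{i}D .
\]
This contradicts (iii): in case (a) we have $c\geq0$ and $\deg_{i}D\geq0$, and in case (b) we have $\deg_{i}D=0$. Hence $\Supp E$ is disjoint from $Z$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\subsection{Case $\kappa(D)=\nu(D)=1$}\label{sec:if}

Since $\kappa(D)=1$, we have $h^{0}(X',\cO(mD))\geq2$ for some $m$. So there is a nonconstant meromorphic function $g$ on $X'$ that is holomorphic on $X$. After subtracting a constant, we may assume that $K:=\{x\in X\mid g(x)=0\}$ is nonempty. By Lemma~\ref{lem:div}(b), $K$ avoids a neighborhood of $Z$, so it is compact. As $K$ is a proper analytic subset, $X\setminus K$ is connected. The function $1/g\in\cO(X\setminus K)$ does not extend to $X$, so $X$ is not Hartogs.

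\subsection{Case of a non-Hartogs complement}\label{sec:onlyif}

Choose a compact set $K\subset X$ with $X\setminus K$ connected, and a function $h\in\cO(X\setminus K)$ that does not extend to $X$. The neighborhood $U:=X'\setminus K$ of $Z$ is connected, since $U\setminus Z=X\setminus K$ is dense in it.

\paragraph{Step 1: there is a nonconstant $f\in\cO(U)$.}
Suppose that $\cO(U)=\CC$. Then Lemma~\ref{lem:split} gives a nonconstant polynomial $P$ and functions $a,b\in\cO(X)$ with
\[
a=P(h),\qquad b=hP(h)\qquad\text{on }X\setminus K .
\]
Since $h$ is nonconstant, $a\not\equiv0$. On the connected manifold $X\setminus\{a=0\}$ we have $b/a=h$ outside $K$, hence $P(b/a)=a$ throughout by the identity theorem. As $|P(t)|\to\infty$ for $t\to\infty$, the quotient $b/a$ is bounded near each point of $\{a=0\}$. By Riemann's extension theorem it is holomorphic on $X$. It extends $h$, which is a contradiction.

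\paragraph{Step 2: a multiple of $D$ is a fibre of a map to $\PP^{1}$.}
The function $f$ is constant on the compact connected analytic set $Z$, so we may assume that $f|_{Z}=0$. By Lemma~\ref{lem:div}(a), $\divi(f)=cD$ on an open set $V\supset Z$, and necessarily $c>0$. Apply Lemma~\ref{lem:split} to $1/f\in\cO(V\setminus Z)$. We obtain a polynomial $R$ of degree $d\geq1$ and functions $g\in\cO(X)$, $u\in\cO(V)$ with
\[
g=R(1/f)+u\qquad\text{on }V\setminus Z .
\]
Thus $f^{d}g$ extends holomorphically to $V$, and on $Z$ it equals the leading coefficient of $R$. Near $Z$, the function $1/g$ is therefore $f^{d}$ times a unit. Hence $g$ is a nonconstant holomorphic map $X'\to\PP^{1}$ with
\[
g^{*}(\infty)=cd\,D .
\]

\paragraph{Step 3: the two dimensions.}
Take the Stein factorization $g=\tau\circ\pi$. Here $\pi\colon X'\to C'$ is a fibration onto a smooth projective curve, $\pi_{*}\cO_{X'}=\cO_{C'}$, and $\tau$ is finite. The finite set $\tau^{-1}(\infty)=\pi(Z)$ is connected, so it is a single point $p$. Clearing denominators, we get
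\begin{equation}\label{eq:fibre}
mD=\pi^{*}(kp)\qquad\text{for some integers }m,k>0 .
\end{equation}
Hence $h^{0}(X',\cO(lmD))=h^{0}(C',\cO(lkp))$ grows linearly in $l$, and $\kappa(D)=1$. The class $c_{1}(D)$ is pulled back from a curve, so its square is zero. The class itself is nonzero because $\int_{D}\omega^{n-1}>0$. Thus $\nu(D)=1$, and the Main Theorem is proved.\qed

\subsection{Proof of the corollaries}\label{sec:cor}

If $X$ is not Hartogs, then \eqref{eq:fibre} holds, and $\pi$ restricts to a proper fibration of $X$ onto the affine curve $C'\setminus\{p\}$. It remains to show that $X$ is not Hartogs whenever it has a proper fibration $\pi\colon X\to C$ onto an affine curve. Choose a nonconstant regular function $t$ on $C$ that has a zero. Then $t\circ\pi$ has a nonempty compact zero set, and its reciprocal does not extend, as in Section~\ref{sec:if}.\qed

\section{Examples}\label{sec:ex}

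\paragraph{A product.}
Let $X'=C'\times\PP^{1}$ with $C'$ a smooth projective curve of positive genus. Let $D=\{p\}\times\PP^{1}$, and let $f$ be a local coordinate centered at $p$. Step~2 then becomes the classical construction of a meromorphic function on $C'$ whose only pole is $p$. This pole cannot be simple, so $1/f$ itself is not a global polar part, and the polynomial $R$ is needed.

\paragraph{An exceptional divisor.}
Let $X'$ be the blow-up of $\PP^{n}$ at a point $q$, and let $D$ be the exceptional divisor, so that $\kappa(D)=0$. All holomorphic functions on $X=\PP^{n}\setminus\{q\}$ are constant. A punctured ball around $q$ is connected, has compact complement in $X$, and carries nonconstant functions. So $X$ is not Hartogs, and nefness cannot simply be omitted from the Main Theorem.

\section{Divisors that need not be nef}\label{sec:notnef}

Nefness entered Section~\ref{sec:onlyif} only through the inequalities $\deg_{i}D\geq0$. These can be arranged under a weaker hypothesis, by the linear algebra recalled in \cite[Section 2.4]{Koike}.

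\begin{proposition}
Let $Z=\bigcup Z_{i}$ be a connected hypersurface in a compact K\"ahler manifold $(X',\omega)$ of dimension $n\geq2$. Suppose that the symmetric matrix $Q=(Z_{i}\cdot Z_{j}\cdot\omega^{n-2})$ is not negative definite. Then $X'\setminus Z$ fails to be Hartogs exactly when $Z$ is, as a set, a fibre of a fibration of $X'$ onto a smooth projective curve.
\end{proposition}

\begin{proof}
The off-diagonal entries of $Q$ are nonnegative, and they are positive when $Z_{i}$ meets $Z_{j}$. Since $Z$ is connected, the Perron--Frobenius theorem applies to $Q+sI$ for large $s$. It shows that the largest eigenvalue $\lambda\geq0$ of $Q$ has an eigenvector $(\alpha_{i})$ with positive entries. The real divisor $D=\sum\alpha_{i}Z_{i}$ satisfies $\deg_{i}D=\lambda\alpha_{i}\geq0$. So Lemma~\ref{lem:div}(a) holds with $c\in\mathbb{R}$, by the same proof.

If $X'\setminus Z$ is not Hartogs, Steps 1 and 2 now give a holomorphic map $g\colon X'\to\PP^{1}$ with $g^{-1}(\infty)=Z$. Its Stein factorization is the required fibration. The converse was proved in Section~\ref{sec:cor}.
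\end{proof}

For projective surfaces, compare the treatment by Zariski decomposition in \cite[Section 5]{Fek25}, which also covers negative definite $Q$. We do not treat the negative definite case here.

\end{document}
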